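\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\dbar}{\overline\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title[Gabor frames and polynomial counting]{Gaussian Gabor frames, transcendental lattices and polynomial counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luef and Wang proved that a Gaussian generates a Gabor frame over every transcendental lattice in $\R^{2n}$ of covolume less than $n!/n^n$, and hence over almost every lattice of such covolume. Their proof computes a Seshadri constant of a complex torus, and depends through this on Yau's solution of the Calabi conjecture. We give a short proof that needs no K\"ahler geometry. Counting polynomials produces an entire function that vanishes to high order on the adjoint lattice. Its translates define a singular weight, H\"ormander's $\dbar$-estimate turns the weight into a dual window, and Poisson summation gives the frame inequality.
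\end{abstract}

\maketitle

\section{Introduction}

Fix a complex symmetric $n\times n$ matrix $\Omega$ whose imaginary part is positive definite. The Gaussian attached to $\Omega$ and its time-frequency shifts are
$$
g_\Omega(t):=\overline{e^{\pi i t^T\Omega t}},\qquad
(\pi_\lambda g_\Omega)(t):=e^{2\pi i\xi^Tt}g_\Omega(t-x),\qquad \lambda=(\xi,x)\in\R^n\times\R^n .
$$
Given a lattice $\Lambda\subset\R^{2n}$, of covolume $|\Lambda|$, one calls $(g_\Omega,\Lambda)$ a Gabor frame when
$$
A\|f\|^2\le\sum_{\lambda\in\Lambda}|(f,\pi_\lambda g_\Omega)|^2\le B\|f\|^2,\qquad f\in L^2(\R^n),
$$
for some constants $A,B>0$. For $n=1$ this happens exactly when $|\Lambda|<1$, by the work of Lyubarskii, Seip and Wallst\'en \cite{Lyu,Seip,SW}. For $n>1$ the covolume alone does not decide the question (see \cite{GL20}). Luef and Wang found that a bound on the covolume is nevertheless sufficient outside a null set of lattices. The purpose of this note is to give a simple proof of their result, which is the first main theorem of \cite{LW}.

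\begin{theorem}[Main theorem, {\cite[Theorem 1.1]{LW}}]\label{th:main}
If $(\Omega,\Lambda)$ is a transcendental pair and $|\Lambda|<\frac{n!}{n^n}$, then $(g_\Omega,\Lambda)$ is a Gabor frame. In particular, for each $\Omega$, almost every lattice $\Lambda$ with $|\Lambda|<\frac{n!}{n^n}$ gives a Gabor frame.
\end{theorem}

\begin{definition}[\cite{LW}]\label{de:tr}
A lattice $\Gamma\subset\C^n$ is transcendental if no analytic subvariety of $\C^n/\Gamma$ has dimension $d$ with $1\le d<n$. Write
\begin{gather*}
\Lambda^\circ:=\{(\eta,y)\in\R^{2n}:\xi^Ty-x^T\eta\in\Z\ \text{ for all }(\xi,x)\in\Lambda\},\\
L(\xi,x):=(\im\Omega)^{-1/2}(\xi+\Omega x)\in\C^n .
\end{gather*}
The pair $(\Omega,\Lambda)$ is transcendental if the lattice $\Gamma_{\Omega,\Lambda^\circ}:=L\Lambda^\circ$ is.
\end{definition}

\noindent
\textbf{Remark.} \emph{``Almost every'' refers to Lebesgue measure on the matrices $M\in GL(2n,\R)$, where $\Lambda=M\Z^{2n}$. The second and third main theorems of \cite{LW}, on ellipsoid embeddings and on frame bounds for $n=1$, are separate results and are not treated here.}

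\subsection{Background}

The difficulty in Theorem \ref{th:main} is to construct, from the covolume alone, a plurisubharmonic weight with strong enough isolated poles on the lattice. In \cite{LW} the weight comes from Tosatti's formula for the Seshadri constant of a K\"ahler class \cite[Theorem 4.6]{Tos}. That formula rests on the Demailly--P\u aun theorem \cite{DP}, hence on Demailly's mass concentration method \cite{Dem} and Yau's theorem \cite{Yau}. H\"ormander's estimate then solves an interpolation problem, as in Berndtsson--Ortega Cerd\`a \cite{BO}, and the duality theorem for Gabor frames finishes the proof. The later treatment by Luef, Testorf and Wang \cite{LTW} also relies on mass concentration. Our contribution is to obtain the weight from linear algebra and Montel's theorem instead. Apart from textbook facts, the only result we quote is H\"ormander's estimate on $\C^n$.

Several ingredients are borrowed. Envelopes of entire functions vanishing to high order on a lattice appear in \cite[proof of Theorem 2.12]{LW} and in \cite{LTW}, and so does the observation that transcendence isolates their poles. There they serve to compare interpolation and uniqueness properties with invariants of the torus, whose values are still computed by K\"ahler methods. Following a dimension count by an $L^2$ estimate is an idea of Bombieri \cite{Bom}, and its counterpart for line bundles is standard in algebraic geometry \cite[Section 10.4]{Laz}. Theorem A below is a density statement of Landau type (compare \cite{Lin}), and its proof uses Beurling's device of taking limits of translates. Proposition \ref{pr:frame} is a Fock space form of the Wexler--Raz criterion for dual windows (see \cite{Jan}, and \cite{GL07} for its use with entire functions). Proposition \ref{pr:generic} is the classical argument of \cite{Sha}, also used in \cite{LW,LTW}. We prove all of these statements in full.

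\subsection{Part I: Entire functions vanishing on a lattice}

The following result replaces the K\"ahler geometry. It holds for every lattice.

\medskip
\noindent
\textbf{Theorem A.} \emph{Let $\Gamma$ be a lattice in $\C^n$. Suppose that $\alpha>0$ and the integer $k\ge1$ satisfy
\begin{equation}\label{eq:count}
\alpha^n|\Gamma|>\binom{n+k-1}{n}.
\end{equation}
Then there is an entire function $F\not\equiv0$ that vanishes to order at least $k$ at every point of $\Gamma$ and satisfies $|F(z)|^2\le e^{\pi\alpha|z|^2}$ on $\C^n$.}

\medskip

From it we shall deduce the existence of a well localized Lagrange function.

\medskip
\noindent
\textbf{Theorem B.} \emph{Let $\Gamma$ be a transcendental lattice in $\C^n$ with $|\Gamma|>\frac{n^n}{n!}$. Then there are an entire function $E$ and constants $C,\delta>0$ such that
\begin{equation}\label{eq:E}
E(0)=1,\qquad E=0\ \text{ on }\Gamma\setminus\{0\},\qquad |E(z)|e^{-\pi|z|^2/2}\le Ce^{-\delta|z|^2}.
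\end{equation}}

\noindent
\textbf{Remark.} \emph{The constant has a simple origin. For large $k$, condition \eqref{eq:count} allows the ratio $k/\alpha$ to approach $(n!\,|\Gamma|)^{1/n}$. We need this ratio to exceed $n$, because $|z|^{-2s}$ fails to be integrable near $0\in\C^n$ exactly when $s\ge n$.}

\subsection{Part II: Gaussian Gabor frames}

Since $|\Gamma_{\Omega,\Lambda^\circ}|=|\Lambda|^{-1}$ (see Section \ref{se:barg}), Theorem \ref{th:main} follows at once from Theorem B and the next two propositions.

\begin{proposition}\label{pr:frame}
If an entire function $E$ satisfies \eqref{eq:E} for $\Gamma=\Gamma_{\Omega,\Lambda^\circ}$, then $(g_\Omega,\Lambda)$ is a Gabor frame.
\end{proposition}

\begin{proposition}\label{pr:generic}
For each $\Omega$, the pair $(\Omega,\Lambda)$ is transcendental for almost every $\Lambda$.
\end{proposition}

Section \ref{se:pre} collects the standard tools. Theorems A and B are proved in Section \ref{se:AB}, and the two propositions in Section \ref{se:frames}.

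\section{Preliminaries}\label{se:pre}

Integrals over subsets of $\C^n$ are taken with respect to Lebesgue measure. For an entire function $G$ we write
$$
\widetilde G(z):=|G(z)|e^{-\pi|z|^2/2}.
$$

\subsection{The Bargmann transform}\label{se:barg}

Put $Y:=\im\Omega$. The real and imaginary parts of $L(\xi,x)$ are $Y^{-1/2}(\xi+(\re\Omega)x)$ and $Y^{1/2}x$. Hence $L$ preserves volume, and
$$
\im\big(L(\eta,y)^T\,\overline{L(\xi,x)}\big)=\xi^Ty-x^T\eta .
$$
It follows that $|\Gamma_{\Omega,\Lambda^\circ}|=|\Lambda^\circ|=|\Lambda|^{-1}$, and that the characters of the torus $\C^n/L\Lambda$ are the functions
\begin{equation}\label{eq:char}
w\mapsto e^{2\pi i\im(\gamma^T\bar w)}=e^{\pi\gamma^T\bar w-\pi\bar\gamma^Tw},\qquad\gamma\in\Gamma_{\Omega,\Lambda^\circ}.
\end{equation}
To $f\in L^2(\R^n)$ we associate the entire function
$$
G_f(z):=e^{\pi z^Tz/2}\int_{\R^n}f(t)\,e^{\pi it^T\Omega t-2\pi it^TY^{1/2}z}\,dt .
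$$
For $\lambda=(\xi,x)\in\R^{2n}$ and $z=L\lambda$, expanding $(t-x)^T\Omega(t-x)$ gives
$$
(f,\pi_\lambda g_\Omega)=e^{\pi ix^T\Omega x-\pi z^Tz/2}\,G_f(z).
$$
Since $x^TYx=|\im z|^2$, the exponential has modulus $e^{-\pi|z|^2/2}$. Together with Plancherel's theorem in the variable $\xi$, this yields
\begin{equation}\label{eq:barg}
|(f,\pi_\lambda g_\Omega)|=\widetilde G_f(L\lambda),\qquad\int_{\C^n}\widetilde G_f^{\,2}=\|g_\Omega\|^2\|f\|^2 .
\end{equation}
In particular $\widetilde G_f$ is bounded. We also recall the reproducing formula
\begin{equation}\label{eq:rep}
\int_{\C^n}K(w)\,e^{\pi\zeta^T\bar w-\pi|w|^2}=K(\zeta),
\end{equation}
valid for entire $K$ whenever the integral converges absolutely. It is the mean value property of the function $u\mapsto K(\zeta+u)e^{-\pi u^T\bar\zeta}$, integrated against $e^{-\pi|u|^2}$.

\subsection{H\"ormander's estimate}

\begin{theorem}[{\cite[Theorem 4.4.2]{Hor}}]\label{th:hor}
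Let $\phi$ be plurisubharmonic on $\C^n$, and let $v$ be a $(0,1)$-form with $\dbar v=0$ and $\int_{\C^n}|v|^2e^{-\phi}<\infty$. Then the equation $\dbar u=v$ has a solution $u\in L^2_{\rm loc}(\C^n)$ with
$$
\int_{\C^n}|u|^2e^{-\phi}(1+|z|^2)^{-2}\le\int_{\C^n}|v|^2e^{-\phi}.
$$
\end{theorem}

\section{Entire functions vanishing on a lattice}\label{se:AB}

For given $\alpha>0$ we use the translations
$$
(T_\gamma F)(z):=F(z+\gamma)\,e^{-\pi\alpha(z^T\bar\gamma+|\gamma|^2/2)},
$$
which preserve holomorphy and satisfy
\begin{equation}\label{eq:T}
|T_\gamma F(z)|^2e^{-\pi\alpha|z|^2}=|F(z+\gamma)|^2e^{-\pi\alpha|z+\gamma|^2}.
\end{equation}

\subsection{Polynomial counting and proof of Theorem A}

We first locate the maximum of a weighted polynomial. The lemma is an elementary case of a principle from weighted approximation theory \cite{MS}.

\begin{lemma}\label{le:max}
Let $P\not\equiv0$ be a polynomial on $\C^n$ of degree at most $N$. If $|P(z)|^2e^{-\pi\alpha|z|^2}$ attains its maximum at $a$, then $\pi\alpha|a|^2\le N$.
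\end{lemma}

\begin{proof}
Let $0<t<1$. The function $\zeta^{-N}P(\zeta a)$ of one variable is holomorphic for $\zeta\neq0$, including at infinity. The maximum principle on $\{|\zeta|\ge t\}$ and the choice of $a$ give
$$
|P(a)|^2\le t^{-2N}\max_{|\zeta|=t}|P(\zeta a)|^2\le t^{-2N}e^{-\pi\alpha|a|^2(1-t^2)}|P(a)|^2 .
$$
As $P(a)\ne0$, we get $\pi\alpha|a|^2(1-t^2)\le-N\log t^2$. Divide by $1-t^2$ and let $t\to1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Put $r_N:=\sqrt{N/(\pi\alpha)}$. A ball of radius $R$ in $\C^n$ has volume $\pi^nR^{2n}/n!$. So, as $N\to\infty$, the number of $\gamma\in\Gamma$ with $|\gamma|\le r_N+N^{1/4}$ is
$$
(1+o(1))\,\frac{N^n}{n!\,\alpha^n|\Gamma|}.
$$
Vanishing to order at least $k$ at one point amounts to $\binom{n+k-1}{n}$ linear conditions, while the polynomials of degree at most $N$ form a space of dimension $\binom{N+n}{n}\ge N^n/n!$. By \eqref{eq:count}, for all large $N$ there is a polynomial $P_N\not\equiv0$ of degree at most $N$ that vanishes to order at least $k$ at all these lattice points.

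Normalize $P_N$ so that the maximum of $|P_N(z)|^2e^{-\pi\alpha|z|^2}$ equals $1$, and let $a_N$ be a point where it is attained. Lemma \ref{le:max} gives $|a_N|\le r_N$. Choose $\gamma_N\in\Gamma$ with $|a_N-\gamma_N|\le\rho$, where $\rho$ is the diameter of a fundamental parallelepiped of $\Gamma$, and set $F_N:=T_{\gamma_N}P_N$. By \eqref{eq:T},
$$
|F_N(z)|^2\le e^{\pi\alpha|z|^2}\ \text{ on }\C^n,\qquad\max_{|z|\le\rho}|F_N(z)|\ge|F_N(a_N-\gamma_N)|\ge1 .
$$
Moreover $|\gamma_N|\le r_N+\rho$, so $F_N$ vanishes to order at least $k$ at every $\gamma\in\Gamma$ with $|\gamma|\le N^{1/4}-\rho$. By Montel's theorem a subsequence of $(F_N)$ converges locally uniformly, with all derivatives. Its limit $F$ has the required growth and zeros, and $\max_{|z|\le\rho}|F|\ge1$.
\end{proof}

\subsection{The singular weight and proof of Theorem B}

\begin{proof}[Proof of Theorem B]
Choose $0<\beta<1$ with $\beta^n|\Gamma|>n^n/n!$. Since $\binom{n+k-1}{n}\sim k^n/n!$, we may fix $k$ so large that \eqref{eq:count} holds with $\alpha:=k\beta/n$. Take $F$ from Theorem A and put
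$$
m(z):=\sup_{\gamma\in\Gamma}|T_\gamma F(z)|^2,\qquad\phi:=\frac nk\log m .
$$
By \eqref{eq:T}, every $T_\gamma F$ satisfies $|T_\gamma F|^2\le e^{\pi\alpha|z|^2}$ and vanishes to order at least $k$ on $\Gamma$. By Cauchy's estimates the family $\{T_\gamma F\}$ is locally equicontinuous, so $m$ is continuous. Thus $\phi$ is an upper semicontinuous supremum of plurisubharmonic functions, and is therefore plurisubharmonic. We claim that
\begin{itemize}
\item[(W1)] $\phi(z)\le\pi\beta|z|^2$ on $\C^n$;
\item[(W2)] $e^{-\phi}$ is not integrable near any point of $\Gamma$;
\item[(W3)] for some $r>0$, the function $\phi$ is finite and continuous on $\{0<|z|\le2r\}$.
\end{itemize}
Property (W1) holds because $n\alpha/k=\beta$. For $\mu\in\Gamma$, the Schwarz lemma applied to each $T_\gamma F$ gives
$$
m(z)\le e^{\pi\alpha(|\mu|+1)^2}|z-\mu|^{2k},\qquad|z-\mu|<1 .
$$
So $e^{-\phi}\ge c_\mu|z-\mu|^{-2n}$ near $\mu$, with $c_\mu>0$, which proves (W2). For (W3), note that
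$$
Z:=\{m=0\}=\bigcap_{\gamma\in\Gamma}\{z:F(z+\gamma)=0\}
$$
is an intersection of analytic sets, and so is analytic \cite[\S5]{Chi}. It is $\Gamma$-invariant, and $Z\ne\C^n$ since $F\not\equiv0$. Hence $Z/\Gamma$ is a proper analytic subset of $\C^n/\Gamma$. As $\Gamma$ is transcendental, this subset has dimension zero. Thus $Z$ is discrete, and (W3) follows.

Let $\chi$ be a smooth function, equal to $1$ on $\{|z|\le r\}$ and supported in $\{|z|\le2r\}$. Since $\Gamma\subset Z$, we have $\chi=0$ on $\Gamma\setminus\{0\}$. By (W3), $\phi$ is bounded on the support of $\dbar\chi$. Theorem \ref{th:hor} therefore provides $u$ with
$$
\dbar u=\dbar\chi,\qquad\int_{\C^n}|u|^2e^{-\phi}(1+|z|^2)^{-2}<\infty .
$$
After a change on a null set, $E:=\chi-u$ is entire. Then $u$ is continuous, and (W2) forces $u=0$ on $\Gamma$. So $E(0)=1$ and $E=0$ on $\Gamma\setminus\{0\}$. By (W1),
$$
\int_{\C^n}|E|^2e^{-\pi\beta|z|^2}(1+|z|^2)^{-2}<\infty,
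$$
and the submean inequality on balls of radius one gives
$$
|E(z)|^2\le C'\big(1+(|z|+1)^2\big)^2e^{\pi\beta(|z|+1)^2}.
$$
Hence \eqref{eq:E} holds for any $0<\delta<\pi(1-\beta)/2$.
\end{proof}

\section{Gaussian Gabor frames}\label{se:frames}

\subsection{Poisson summation and proof of Proposition \ref{pr:frame}}

\begin{proof}[Proof of Proposition \ref{pr:frame}]
Write $S:=L\Lambda$ and $G:=G_f$. By \eqref{eq:barg}, we must show that $\sum_{s\in S}\widetilde G(s)^2$ is comparable to $\int_{\C^n}\widetilde G^2$, with constants independent of $f$.

\medskip
\noindent
\emph{Upper bound.} Choose $\varepsilon>0$ so that the balls of radius $\varepsilon$ centred at the points of $S$ are disjoint. The submean inequality for $w\mapsto G(s+w)e^{-\pi w^T\bar s}$ gives
$$
\widetilde G(s)^2\int_{|w|<\varepsilon}e^{-\pi|w|^2}\le\int_{|z-s|<\varepsilon}\widetilde G^2 ,
$$
and it remains to sum over $s\in S$.

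\medskip
\noindent
\emph{Lower bound.} Fix $z\in\C^n$ and put
$$
h(w):=G(w)\,E(z-w)\,e^{\pi z^T\bar w-\pi|w|^2},\qquad\text{so that}\quad|h(w)|=e^{\pi|z|^2/2}\,\widetilde G(w)\,\widetilde E(z-w).
$$
By \eqref{eq:E}, $h$ has Gaussian decay. So $H(w):=\sum_{s\in S}h(w+s)$ is a continuous function on $\C^n/S$. We integrate it against the character \eqref{eq:char} and apply \eqref{eq:rep} with $K(w)=G(w)E(z-w)e^{-\pi\bar\gamma^Tw}$ and $\zeta=z+\gamma$:
$$
\int_{\C^n/S}H(w)\,e^{\pi\gamma^T\bar w-\pi\bar\gamma^Tw}
=\int_{\C^n}h(w)\,e^{\pi\gamma^T\bar w-\pi\bar\gamma^Tw}
=G(z+\gamma)\,E(-\gamma)\,e^{-\pi\bar\gamma^T(z+\gamma)} .
$$
The right side equals $G(z)$ for $\gamma=0$ and vanishes for all other $\gamma\in\Gamma_{\Omega,\Lambda^\circ}$. Hence $H$ is the constant $G(z)/|S|$. Evaluating at $w=0$, we obtain $G(z)=|S|\sum_{s\in S}h(s)$, and therefore
$$
\widetilde G(z)\le|S|\sum_{s\in S}\widetilde G(s)\,\widetilde E(z-s).
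$$
By \eqref{eq:E}, $D:=\sup_z\sum_{s\in S}\widetilde E(z-s)$ is finite and $\widetilde E$ is integrable. The Cauchy--Schwarz inequality gives $\widetilde G(z)^2\le|S|^2D\sum_{s\in S}\widetilde G(s)^2\widetilde E(z-s)$. Integration in $z$ now yields
$$
\int_{\C^n}\widetilde G^2\le|S|^2D\Big(\int_{\C^n}\widetilde E\Big)\sum_{s\in S}\widetilde G(s)^2 ,
$$
which is the lower frame bound.
\end{proof}

\subsection{Generic lattices and proof of Proposition \ref{pr:generic}}

\begin{proof}[Proof of Proposition \ref{pr:generic}]
If $\Lambda=M\Z^{2n}$, then $\Gamma_{\Omega,\Lambda^\circ}=Q\Z^{2n}$, where
$$
Q:=LJ^{-1}(M^T)^{-1},\qquad J:=\begin{pmatrix}0&I\\-I&0\end{pmatrix}.
$$
The map $M\mapsto Q$ is a diffeomorphism of $GL(2n,\R)$ onto an open set of complex $n\times2n$ matrices. So it suffices to show that the matrices $Q$ for which $Q\Z^{2n}$ is not transcendental form a null set.

Suppose that $V\subset\C^n/Q\Z^{2n}$ is an irreducible subvariety of dimension $d$, with $1\le d<n$. Introduce coordinates $t\in\R^{2n}/\Z^{2n}$ by $z=Qt$. Integration over $V$ defines an integral homology class \cite[Chapter 0]{GH}. Hence the numbers
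$$
c_I:=\int_Vdt_{i_1}\wedge\dots\wedge dt_{i_{2d}},\qquad I=\{i_1<\dots<i_{2d}\},
$$
are integers. They are not all zero, because $\int_V(i\sum_j dz_j\wedge d\bar z_j)^d>0$. On the other hand, the form
$$
dz_1\wedge\dots\wedge dz_{d+1}\wedge d\bar z_1\wedge\dots\wedge d\bar z_{d-1}
$$
has type $(d+1,d-1)$, so it vanishes on the regular part of $V$. Writing it in the coordinates $t$ and integrating, we get
\begin{equation}\label{eq:minors}
\sum_Ic_I\,\Delta_I(Q)=0 .
\end{equation}
Here the $\Delta_I(Q)$ are the maximal minors of the $2d\times2n$ matrix formed by the first $d+1$ rows of $Q$ and the first $d-1$ rows of $\overline Q$. As polynomials in the entries of $Q$ and $\overline Q$, these minors are nonzero, and no two of them share a monomial. So for fixed $d$ and $(c_I)\ne0$, equation \eqref{eq:minors} is a nontrivial polynomial equation, and its solutions form a null set. There are only countably many choices of $d$ and $(c_I)$, and the proposition follows.
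\end{proof}

This completes the proof of Theorem \ref{th:main}.

\end{document}
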